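\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ran}{r_{\mathrm{an}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
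\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title[Heegner points and quadratic twists]{Heegner points and quadratic twists: short proofs of two theorems of Kriz and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kriz and Li proved that an elliptic curve $E/\Q$ without rational $2$-torsion has $\gg X/\log^{5/6}X$ quadratic twists of discriminant up to $X$ of each of the analytic ranks zero and one, provided that the normalized $2$-adic logarithm of a Heegner point is a unit. We give a short proof with no $p$-adic analysis. It uses only that the Heegner point has infinite order, and it lowers the exponent to $2/3$. Independently, we give a short proof of their congruence between $p$-adic logarithms of Heegner points, in which the N\'eron mapping property takes the place of Coleman integration.
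\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twists of analytic rank zero and one}
Fix an elliptic curve $E/\Q$ of conductor $N$. Write $E^{(d)}$ for its twist by $\Q(\sqrt d)$, and $\ran$ for analytic rank. Let $N_r(E,X)$ count the fundamental discriminants $d$ with $|d|<X$ and $\ran(E^{(d)})=r$. Goldfeld \cite{Gol} conjectured that $r=0$ and $r=1$ each account for half of all $d$. Ono--Skinner \cite{OS} proved $N_0(E,X)\gg X/\log X$, and Ono \cite{Ono} gained a power of $\log X$ when $E(\Q)[2]=0$. Perelli--Pomyka{\l}a \cite{PP} proved $N_1(E,X)\gg_\varepsilon X^{1-\varepsilon}$. Kriz and Li \cite{KL} treated both ranks at once by means of Heegner points.

To state their theorem, let $f=\sum a_nq^n$ be the newform of $E$. Fix a modular parametrization $\pi_E:X_0(N)\to E$ with $\pi_E(\infty)=0$, and let $\omega_E$ be the invariant differential with $\pi_E^*\omega_E=f(q)\,dq/q$. Let $K$ be an imaginary quadratic field of discriminant $d_K$ in which all primes dividing $N$ split (the \emph{Heegner hypothesis for $N$}), and let $P\in E(K)$ be the Heegner point; see \S\ref{sec:heegner}. Given a prime $p$ and an embedding $\overline\Q\subset\overline\Q_p$, we write $\log_\omega:E(\overline\Q_p)\to\overline\Q_p$ for the homomorphism which on the formal group is the integral of the invariant differential $\omega$. Finally, $\tilde E^{\mathrm{ns}}(\F_\ell)$ is the group of nonsingular points of the reduction of $E$ at $\ell$.

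\begin{theorem}[{\cite[Theorem 1.4]{KL}}]\label{thm:KL}
Assume that $E(\Q)[2]=0$ and that, for some $K$ satisfying the Heegner hypothesis for $N$,
\begin{equation}\label{eq:star}
2\text{ splits in }K\quad\text{and}\quad \tfrac12\,|\tilde E^{\mathrm{ns}}(\F_2)|\,\log_{\omega_E}P\not\equiv0\pmod 2.\tag{$\bigstar$}
\end{equation}
Let $r\in\{0,1\}$. Then $N_r(E,X)\gg X/\log^{5/6}X$ if $\Gal(\Q(E[2])/\Q)\cong S_3$, and $N_r(E,X)\gg X/\log^{2/3}X$ if $\Gal(\Q(E[2])/\Q)\cong\Z/3\Z$.
\end{theorem}

Our main purpose is to give a short proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Assume that $E(\Q)[2]=0$ and that $P$ has infinite order for some $K$ with $d_K<-4$ satisfying the Heegner hypothesis for $N$. Then for $r\in\{0,1\}$,
\[
N_r(E,X)\gg\frac{X}{\log^{1-\alpha}X},\qquad\text{where}\quad
\alpha=\begin{cases}1/3,&\Gal(\Q(E[2])/\Q)\cong S_3,\\ 2/3,&\Gal(\Q(E[2])/\Q)\cong\Z/3\Z.\end{cases}
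\]
\end{theorem}

Theorem \ref{thm:main} contains Theorem \ref{thm:KL}. Indeed, under \eqref{eq:star} we have $d_K\equiv1\pmod 8$, so $d_K\le-7$, and $P$ has infinite order because $\log_{\omega_E}$ kills torsion. Moreover, a classical nonvanishing theorem supplies a suitable $K$ for some twist of $E$, with the following consequence.

\begin{corollary}\label{cor:all}
The bounds of Theorem \ref{thm:main} hold for every $E/\Q$ with $E(\Q)[2]=0$.
\end{corollary}

\begin{remark}
The proof in \cite{KL} compares Heegner points on $X_0(N)$ and $X_0(Nd^2)$ through $2$-adic modular forms and Coleman integration. We stay on $X_0(N)$ and produce points of infinite order from the norm relations, orthogonality of characters and the Mordell--Weil theorem. Both proofs pass from points to analytic ranks by the Gross--Zagier formula. We use it for quadratic ring class characters, whereas \cite{KL} needs only the trivial character.
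\end{remark}

\begin{remark}
The closest earlier work is that of Kriz--Nordentoft \cite{KN}, and the maximality argument in \S\ref{sec:cosets} is a stripped-down form of an idea of theirs. They show that for a nonzero $p$-adic measure on $(\Z/p\Z)^{\mathbb N}$, finitely many translates of the set of characters where it does not vanish cover all characters. Using modular symbols, they deduce the case $r=0$ of Corollary \ref{cor:all} with the same $\alpha$. They also announce a sequel on central values and derivatives twisted by ring class characters, which we have not seen. Summing Heegner points over genus characters, as in Lemma \ref{lem:divisible}, is the device behind the inductions of Tian \cite{Tian} and Coates--Li--Tian--Zhai \cite{CLTZ}; Sun \cite{Sun} uses it for curves without rational $2$-torsion.
\end{remark}

\begin{remark}
A recent preprint of OpenAI \cite{OAI} announces Goldfeld's conjecture for every $E$, together with a $2$-converse theorem which transfers Smith's results on Selmer groups \cite{Smith} to analytic ranks; see also Burungale--Tian \cite{BT}. That statement is much stronger than Corollary \ref{cor:all} and lies far deeper. We use none of this work, and what we offer is a simple proof rather than a record bound.
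\end{remark}

\subsection{The congruence for $p$-adic logarithms}
Kriz and Li derive Theorem \ref{thm:KL} from a general congruence. Although we no longer need it for that purpose, it has its own interest, and it too has a short proof.

\begin{theorem}[{\cite[Theorem 1.8]{KL}}]\label{thm:congruence}
Let $E,E'$ be elliptic curves over $\Q$ of conductors $N,N'$, and let $p^m$ be a prime power with $a_\ell(E)\equiv a_\ell(E')\pmod{p^m}$ for all primes $\ell\nmid pNN'$. Let $K$ be an imaginary quadratic field in which all primes dividing $pNN'$ split, with Heegner points $P\in E(K)$ and $P'\in E'(K)$. Let $M$ be the product of $\ell^{\ord_\ell(NN')}$ over the primes $\ell\mid(N,N')$ with $a_\ell(E)\equiv a_\ell(E')\pmod{p^m}$. Then
\[
\Bigg(\prod_{\ell\mid pNN'/M}\frac{|\tilde E^{\mathrm{ns}}(\F_\ell)|}{\ell}\Bigg)\log_{\omega_E}P\equiv
\pm\Bigg(\prod_{\ell\mid pNN'/M}\frac{|\tilde E'^{\,\mathrm{ns}}(\F_\ell)|}{\ell}\Bigg)\log_{\omega_{E'}}P'\pmod{p^m\Z_p}.
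\]
\end{theorem}

The hypothesis in \cite{KL} is $E[p^m]^{\mathrm{ss}}\cong E'[p^m]^{\mathrm{ss}}$, which gives ours on taking traces of Frobenius. As there, we allow $p=2$ and any reduction type at $p$.

\begin{remark}
For Theorem \ref{thm:congruence} we keep the outline of \cite{KL}: remove Euler factors, compare $q$-expansions, and sum over CM points. The simplification is Proposition \ref{prop:log}. It replaces the $p$-adic limit of powers of the Atkin--Serre operator, Coleman primitives, and their comparison with logarithms by Liu--Zhang--Zhang \cite{LZZ}. Combining the N\'eron mapping property with $q$-expansions is familiar from the integrality of the Manin constant \cite{Edi}. At good primes, related functions on modular curves were constructed by Buium--Poonen \cite{BP} using arithmetic differential equations. For versions of the congruence for anticyclotomic $p$-adic $L$-functions, see \cite{LMX,Ngu}.
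\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:twists} proves Theorem \ref{thm:main}, and hence Theorem \ref{thm:KL}, followed by Corollary \ref{cor:all}. Section \ref{sec:congruence} proves Theorem \ref{thm:congruence}. Neither argument depends on the other or on any result of \cite{KL}. We do not revisit the application in \cite{KL} to the $2$-part of the BSD formula.

\section{Proof of the lower bound}\label{sec:twists}

In \S\S\ref{sec:strategy}--\ref{sec:count}, $E$ and $K$ satisfy the hypotheses of Theorem \ref{thm:main}.

\subsection{The strategy of the proof}\label{sec:strategy}
The discriminants built from primes with $a_\ell$ odd form a group $\cN$ of exponent $2$, and each $d\in\cN$ has a Heegner point $P_d$, with $P_1=P$. If the $P_d$ with $d\ne1$ in a finite subgroup $W$ are all torsion, then summing over $W$ shows that $P$ is divisible by $|W|$. So there is a largest such $W$. Since it cannot be enlarged, each of its cosets contains a $d$ with $P_d$ of infinite order.

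\subsection{Heegner points}\label{sec:heegner}
Choose an ideal $\fN$ with $\cO_K/\fN\cong\Z/N\Z$. For $n\ge1$ prime to $N$, let $\cO_n=\Z+n\cO_K$, let $H_n$ be the ring class field of conductor $n$, and put
\[
y_n=\pi_E\big(\CC/\cO_n,\ (\fN\cap\cO_n)^{-1}/\cO_n\big)\in E(H_n),\qquad P=\Tr_{H_1/K}y_1.
\]
Another choice of $\fN$ changes $P$ only by a sign and a torsion point \cite{Gross}. We need two standard facts.

\medskip
\noindent\emph{Norm relations} (\cite[Proposition 3.10]{Dar}). For a prime $\ell\nmid nNd_K$,
\begin{equation}\label{eq:norm}
\Tr_{H_{n\ell}/H_n}y_{n\ell}=
\begin{cases}a_\ell\, y_n,&\ell\text{ inert in }K,\\ (a_\ell-\Frob_v-\Frob_{\bar v})\,y_n,&\ell\cO_K=v\bar v.\end{cases}
\end{equation}
The assumption $d_K<-4$ ensures that no unit index appears when $n=1$.

\medskip
\noindent\emph{The Gross--Zagier formula} (\cite{GZ,Zhang}; in this generality, \cite[Theorem 1.1]{CST}). Let $\chi:\Gal(H_n/K)\to\{\pm1\}$ be a character of conductor exactly $n$, with $(n,Nd_K)=1$. Then $L(E/K,\chi,s)$ vanishes at $s=1$, and the zero is simple if and only if $\sum_\sigma\chi(\sigma)\,\sigma y_n$ has infinite order.

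\subsection{A group of twists}

\begin{definition}
Let $\cS$ be the set of primes $\ell\nmid 2Nd_K$ with $a_\ell$ odd. Let $\cN$ be the set of square-free integers $d\equiv1\pmod4$, of either sign, whose prime factors all lie in $\cS$. It is a group of exponent $2$ under $d*e=de/\gcd(d,e)^2$, with identity $1$.
\end{definition}

In contrast with \cite{KL}, the primes of $\cS$ need not split in $K$. This is the source of the better exponent.

For $d\in\cN$ and $\sigma\in\Gal(\overline\Q/K)$, put $\chi_d(\sigma)=\sigma(\sqrt d)/\sqrt d$, so that $\chi_{d*e}=\chi_d\chi_e$. On ideals, $\chi_d$ is the norm followed by the quadratic Dirichlet character of conductor $|d|$. If $\beta\in\cO_K$ is congruent modulo $d$ to a rational integer prime to $d$, then its norm is a square modulo $d$, so $\chi_d((\beta))=1$. Thus $\chi_d$ factors through $\Gal(H_{|d|}/K)$. It ramifies above every prime dividing $d$, so its conductor is exactly $|d|$. Define
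\[
P_d=\sum_{\sigma\in\Gal(H_{|d|}/K)}\chi_d(\sigma)\,\sigma y_{|d|}\ \in E(K(\sqrt d)).
\]
In particular $P_1=P$.

\begin{theorem}\label{thm:cosets}
There is a finite subgroup $W\subset\cN$ such that every coset of $W$ contains an element $d$ with $P_d$ of infinite order. For any such $d$,
\[
\{\ran(E^{(d)}),\ \ran(E^{(dd_K)})\}=\{0,1\}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:cosets}}\label{sec:cosets}
Call a finite subgroup $W\subset\cN$ \emph{null} if $P_d$ is torsion for every $d\in W$ other than $1$.

\begin{lemma}\label{lem:divisible}
If $W$ is null, then $P\in|W|\cdot E(K)$.
\end{lemma}

\begin{proof}
For $d\in\cN$ and a square-free product $n$ of primes of $\cS$ with $d\mid n$, put
\[
P_{d,n}=\sum_{\sigma\in\Gal(H_n/K)}\chi_d(\sigma)\,\sigma y_n.
\]
The group $\Gal(H_n/K)$ acts on this point through $\chi_d$. So for $\ell\in\cS$ not dividing $n$, relation \eqref{eq:norm} shows that $P_{d,n\ell}$ is $P_{d,n}$ multiplied by $a_\ell$ or by $a_\ell-\chi_d(v)-\chi_d(\bar v)$. Both numbers are odd. By induction, $P_{d,n}$ is an odd multiple of $P_d$.

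Now let $n$ be the least common multiple of the $|d|$ for $d\in W$, and let $F=K(\sqrt d:d\in W)\subset H_n$. For each $\sigma$, the map $d\mapsto\chi_d(\sigma)$ is a character of $W$, trivial exactly when $\sigma$ fixes $F$. Hence
\begin{equation}\label{eq:genus}
\sum_{d\in W}P_{d,n}=|W|\cdot\Tr_{H_n/F}y_n.
\end{equation}
The $2$-division cubic of $E$ is irreducible over $\Q$ and $[F:\Q]$ is a power of $2$, so $E(F)[2]=0$. The terms of \eqref{eq:genus} with $d\ne1$ are torsion points of $E(F)$, and therefore have odd order. Multiplying by an odd integer that kills them gives
\[
bP=|W|\cdot Q\qquad\text{with $b$ odd and }Q\in E(F).
\]
For $\tau\in\Gal(F/K)$, the point $\tau Q-Q\in E(F)$ is killed by $|W|$, a power of $2$, so it is zero. Thus $Q\in E(K)$. The lemma follows because $b$ is prime to $|W|$.
\end{proof}

The trivial subgroup is null. Since $P$ has infinite order in the finitely generated group $E(K)$, Lemma \ref{lem:divisible} bounds the orders of null subgroups. Let $W$ be one of largest order. The coset $W$ contains $1$, and $P_1$ has infinite order. If $e\notin W$, then $W\cup(e*W)$ is a larger subgroup, hence is not null; so $P_d$ has infinite order for some $d\in e*W$.

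Whenever $P_d$ has infinite order, the Gross--Zagier formula shows that
\[
L(E/K,\chi_d,s)=L(E^{(d)},s)\,L(E^{(dd_K)},s)
\]
has a simple zero at $s=1$. This is the second assertion. \qed

\begin{remark}
If $P\notin2E(K)$, then $W$ is trivial by Lemma \ref{lem:divisible}, and the conclusion holds for every $d\in\cN$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:count}
We first check the standard estimate
\begin{equation}\label{eq:count}
\#\{d\in\cN:|d|\le Y\}\gg Y/\log^{1-\alpha}Y.
\end{equation}
The map $d\mapsto|d|$ is a bijection from $\cN$ to the set $\cM$ of square-free products of primes of $\cS$. An element of $\GL_2(\F_2)$ has trace $1$ exactly when it has order $3$, and such elements make up the proportion $\alpha$ of $\Gal(\Q(E[2])/\Q)$. By Chebotarev's theorem, $\cS$ contains $\alpha Z/\log Z+O(Z/\log^2Z)$ primes up to $Z$. Partial summation then gives the last step of
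\[
\log Z\ll\sum_{\substack{k\le Z\\ k\text{ square-free}}}\frac1k
\le\prod_{\substack{\ell\le Z\\ \ell\notin\cS}}\Big(1+\frac1\ell\Big)\sum_{\substack{k\le Z\\ k\in\cM}}\frac1k
\ll(\log Z)^{1-\alpha}\sum_{\substack{k\le Z\\ k\in\cM}}\frac1k.
\]
So the last sum is $\gg\log^\alpha Z$. Take $Z=Y^{1/3}$. The products $k\ell$ with $k\in\cM$, $\ell\in\cS$ and $k\le Z<\ell\le Y/k$ are distinct elements of $\cM$, and each $k$ contributes $\gg Y/(k\log Y)$ of them. Summing over $k$ proves \eqref{eq:count}.

Let $W$ be as in Theorem \ref{thm:cosets}, let $B=\max_{w\in W}|w|$, and put $Y=X/(2B|d_K|)$. As $W$ is finite, the elements counted in \eqref{eq:count} meet $\gg X/\log^{1-\alpha}X$ nontrivial cosets of $W$. Every $d$ in one of these cosets satisfies $|dd_K|\le BY|d_K|<X$. In each of them choose $d$ as in Theorem \ref{thm:cosets}. Since $d\neq1$ is prime to $d_K$, the pairs $\{d,dd_K\}$ are disjoint and consist of fundamental discriminants. Each pair contributes one twist to $N_0(E,X)$ and one to $N_1(E,X)$. \qed

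\subsection{Proof of Corollary \ref{cor:all}}
We use the main theorem of Bump--Friedberg--Hoffstein \cite{BFH}. For an elliptic curve $A/\Q$ with root number $\varepsilon$ and a finite set of primes containing its bad primes, it provides fundamental discriminants $d_0,d_1$ with $\varepsilon d_0>0>\varepsilon d_1$, such that the given primes split in $\Q(\sqrt{d_i})$ and $\ran(A^{(d_i)})=i$ for $i=0,1$.

First choose $d_0$ so that $E_0=E^{(d_0)}$ has analytic rank $0$, and hence root number $+1$. Next choose an imaginary quadratic field $K$, split at $2$ and at the bad primes of $E_0$, with $\ran(E_0^{(d_K)})=1$. By the Gross--Zagier formula, the Heegner point in $E_0(K)$ has infinite order. As $E_0[2]\cong E[2]$, Theorem \ref{thm:main} applies to $E_0$ with the same $\alpha$. Finally, the discriminant of $\Q(\sqrt{dd_0})$ divides $dd_0$ for every fundamental discriminant $d\ne d_0$, so $N_r(E,X)\ge N_r(E_0,X/|d_0|)-1$. \qed

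\section{Proof of the congruence}\label{sec:congruence}

\subsection{The strategy of the proof}
Euler factors can be removed at the level of morphisms, by taking an integral combination $\varphi$ of the maps $\tau\mapsto\pi_E(e\tau)$. The logarithm of $\varphi$ then has a $p$-integral $q$-expansion. This forces a multiple of $\varphi$ to send the whole component of $\infty$ modulo $p$ to the origin. So on all points reducing to the smooth part of that component, the logarithm is computed by a single convergent power series, and a congruence of $q$-expansions can be evaluated at CM points.

\subsection{Logarithms and $q$-expansions}\label{sec:log}
Let $\cX$ be a smooth curve over $\Z_p$, not necessarily proper, with irreducible fibres. Let $\infty\in\cX(\Z_p)$, and identify the completion of $\cX$ along this section with $\operatorname{Spf}\Z_p[[q]]$. Put $\cX_n=\cX\otimes\Z/p^n\Z$ and
\[
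R=\varprojlim_n\Gamma(\cX_n,\cO_{\cX_n}).
\]
By flatness, the kernel of $R\to\Gamma(\cX_n,\cO_{\cX_n})$ is $p^nR$; in particular $R$ is $p$-adically complete. Let $\cO$ be the ring of integers of any finite extension of $\Q_p$. An element $g\in R$ has an expansion $g(q)\in\Z_p[[q]]$ and a value $g(x)\in\cO$ at each $x\in\cX(\cO)$. We have the $q$-expansion principle
\begin{equation}\label{eq:qexp}
g(q)\in p^n\Z_p[[q]]\quad\Longrightarrow\quad g\in p^nR.
\end{equation}
For $n=1$ this holds because a function on the integral curve $\cX_1$ with zero expansion at a point is zero. The general case follows by induction.

\begin{proposition}\label{prop:log}
Let $E/\Q_p$ be an elliptic curve with a nonzero invariant differential $\omega$, and let $\varphi:\cX_{\Q_p}\to E$ be a morphism with $\varphi(\infty)=0$. Suppose that the expansion of $\varphi^*\omega$ is $dF$ with $F\in q\Z_p[[q]]$. Then there is $G\in R$ such that
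\[
G(q)=F\qquad\text{and}\qquad G(x)=\log_\omega\varphi(x)\quad\text{for all }x\in\cX(\cO).
\]
\end{proposition}

\begin{proof}
Choose a minimal Weierstrass equation, with its differential $\omega_0=b\omega$, its usual parameter $t$ at the origin, and its formal logarithm $\lambda(t)=\int\omega_0$. Replacing $(\varphi,\omega)$ by $(p^k\varphi,p^{-k}\omega)$ changes neither $F$ nor $\log_\omega\circ\,\varphi$, and multiplies $b$ by $p^k$. So we may assume $b\in p^2\Z_p$. The $n$-th coefficients of $\lambda$ and of its compositional inverse $\lambda^{-1}$ lie in $\frac1{n!}\Z_p$ \cite[IV.5.5]{Sil}, and $\ord_p(b^{n-1}/n!)\ge n-1$. Hence both $b^{-1}\lambda(bT)$ and $b^{-1}\lambda^{-1}(bT)$ have coefficients in $\Z_p$ tending to $0$.

Let $\cE$ be the N\'eron model of $E$, whose identity component is the smooth locus of the Weierstrass model. As $\cX$ is smooth, $\varphi$ extends to a morphism $\cX\to\cE$ carrying $\infty$ to the zero section. Let $u\in q\Z_p[[q]]$ be the expansion of $t\circ\varphi$. Integrating $\varphi^*\omega_0=b\,dF$ gives $\lambda(u)=bF$, so
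\[
u=\lambda^{-1}(bF)\in b\,\Z_p[[q]].
\]
In particular $u\equiv0\pmod p$. The closed subscheme of $\cX_1$ on which $\varphi=0$ therefore contains every infinitesimal neighbourhood of $\infty$. Since $\cX_1$ is integral, $\varphi$ maps all of $\cX_1$ to the origin.

Thus $t\circ\varphi$ is regular on an open set containing $\cX_1$, and defines an element of $R$ with expansion $u$. By \eqref{eq:qexp}, this element is $bg$ for some $g\in R$. The series $G=b^{-1}\lambda(bg)$ converges in $R$, and $G(q)=b^{-1}\lambda(u)=F$. For $x\in\cX(\cO)$, the point $\varphi(x)$ lies in the formal group and has parameter $bg(x)$. Hence $\log_\omega\varphi(x)=b^{-1}\lambda(bg(x))=G(x)$.
\end{proof}

\subsection{Removing Euler factors}\label{sec:euler}
In the setting of Theorem \ref{thm:congruence}, let $D$ be the product of the primes dividing $pNN'/M$, and put $L=NN'D^2$. Take for $\cX$ the modular curve $\cX_\mu(L)$ over $\Z_p$, which classifies generalized elliptic curves with an embedding of $\mu_L$ meeting every component of every geometric fibre. It is smooth with geometrically irreducible fibres, even though $p\mid L$, and the Tate curve with its natural $\mu_L$ gives a section $\infty$ with formal parameter $q$ \cite[\S\S9.3, 12.3]{DI}.

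Write $A$ for the curve being classified and $C$ for the image of $\mu_L$. For $e\mid D^2$ there is a degeneracy map
\[
V_e:\cX_{\Q_p}\to X_0(N)_{\Q_p},\qquad (A,\mu_L\hookrightarrow A)\mapsto\big(A/C[e],\ C[eN]/C[e]\big),
\]
which sends $\infty$ to $\infty$ and pulls $q$ back to $q^e$. Put $\delta_\ell=1$ if $\ell\nmid N$ and $\delta_\ell=0$ otherwise. Define integers $c_e$, a morphism $\varphi:\cX_{\Q_p}\to E$ and a differential $\omega$ by
\[
\sum_{e\mid D^2}c_ee^{-s}=\prod_{\ell\mid D}\big(\ell-a_\ell\ell^{-s}+\delta_\ell\ell^{-2s}\big),\qquad
\varphi=\sum_{e\mid D^2}c_e\,(\pi_E\circ V_e),\qquad \omega=\frac{\omega_E}{D}.
\]
Setting $s=0$ gives $\sum_ec_e=\prod_{\ell\mid D}|\tilde E^{\mathrm{ns}}(\F_\ell)|$. The factor at $\ell$ in the product is $\ell$ times the reciprocal of the Euler factor of $L(E,s+1)=\sum(a_n/n)n^{-s}$. Therefore $\varphi^*\omega=dF$, where
\[
F=\frac1D\sum_{e\mid D^2}c_e\sum_{n\ge1}\frac{a_n}{n}q^{en}=\sum_{(n,D)=1}\frac{a_n}{n}q^n.
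\]
Since $p\mid D$, we have $F\in q\Z_p[[q]]$. Let $G\in R$ be the function given by Proposition \ref{prop:log}, and define $F'$ and $G'$ in the same way from $E'$.

A prime $\ell\nmid D$ divides both or neither of $N$ and $N'$, and satisfies $a_\ell(E)\equiv a_\ell(E')\pmod{p^m}$. By the Hecke recursions, $a_n(E)\equiv a_n(E')\pmod{p^m}$ for all $n$ prime to $D$. Thus $F\equiv F'\pmod{p^m}$, and \eqref{eq:qexp} gives
\begin{equation}\label{eq:GG}
G-G'\in p^mR.
\end{equation}

\subsection{Proof of Theorem \ref{thm:congruence}}
Let $\fp$ be the prime of $K$ induced by $\overline\Q\subset\overline\Q_p$. All primes dividing $L$ split in $K$, so there is an ideal $\fL$ with $\cO_K/\fL\cong\Z/L\Z$ and $\fp\mid\fL$. For $e\mid L$, let $\fL_e$ be the divisor of $\fL$ of norm $e$. At the cost of the sign in the theorem, we may define $P$ and $P'$ using $\fL_N$ and $\fL_{N'}$.

Let $\fa$ represent an ideal class of $K$. For $\cO$ large enough, the CM curve $\CC/\fa$ has a model $A$ over $\cO$ with good reduction, on whose Lie algebra $\cO_K$ acts through the chosen embedding. Put $k=\ord_pL$, so that $A[p^k]=A[\fp^k]\times A[\bar\fp^k]$. An element of $\bar\fp^k$ outside $\fp$ acts invertibly on the Lie algebra, so $A[\bar\fp^k]$ is \'etale, and it is cyclic of order $p^k$. By the Weil pairing, $A[\fp^k]$ is its Cartier dual. The prime-to-$p$ part of $A[\fL]$ is also \'etale and cyclic. After enlarging $\cO$ we may therefore choose an isomorphism $\mu_L\cong A[\fL]$, and obtain a point $x_\fa\in\cX(\cO)$.

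By the definition of $V_e$,
\[
V_e(x_\fa)=\big(\CC/\fb,\ \fL_N^{-1}\fb/\fb\big),\qquad\text{where }\fb=\fL_e^{-1}\fa.
\]
As $\fa$ runs through the ideal classes, so does $\fb$, and by complex multiplication these points form the $\Gal(H_1/K)$-orbit used to define $P$. So $\sum_\fa\pi_E(V_e(x_\fa))=P$ for every $e\mid D^2$, and
\[
\sum_\fa G(x_\fa)=\log_\omega\Big(\sum_\fa\varphi(x_\fa)\Big)=\frac{\sum_ec_e}{D}\,\log_{\omega_E}P
=\Bigg(\prod_{\ell\mid D}\frac{|\tilde E^{\mathrm{ns}}(\F_\ell)|}{\ell}\Bigg)\log_{\omega_E}P.
\]
The same formula holds for $E'$, with the same points $x_\fa$. By \eqref{eq:GG}, the two sums differ by an element of $p^m\cO$. Both lie in $K_\fp=\Q_p$, so their difference lies in $p^m\Z_p$. \qed

\end{document}
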